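\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title[Regularity of minimal weight expansions]{Regularity of minimal weight expansions in linear recurrent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabner and Steiner showed that the representations $n=\sum_k z_kU_k$ of minimal weight $\sum_k|z_k|$ form a regular language if $U$ is a linear recurrent sequence of Pisot type. We determine all increasing linear recurrent sequences with $U_0=1$ that have this property, assuming only that the minimal weight is unbounded. They are interlacings of sequences belonging to one Pisot number, plus a periodic sequence subject to a decidable stability condition. The Jacobsthal numbers qualify, the numbers $2^{k+1}-1$ do not. We also construct uncountably many exponentially growing sequences with one and the same regular language of minimal weight expansions, so regularity does not force a recurrence. Finally, we sharpen the asymptotic formula for the average number of representations.
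\end{abstract}

\maketitle

\section{Introduction}

A multiple $nP$ of a point on an elliptic curve is usually computed from a digital expansion of~$n$. Subtracting a point costs no more than adding it, so negative digits are admitted, and one looks for an expansion with the smallest absolute sum of digits. In base~$2$, such an expansion was found by Reitwiesner~\cite{Rei}, and the optimal expansions were counted in~\cite{GH}.

Other bases can give a smaller weight. Frougny and Steiner~\cite{FSt} proved that the expansions of minimal weight in a Pisot base are recognised by a finite automaton. Grabner and Steiner \cite[Theorem~2.1]{GS} proved the same for increasing sequences of integers that eventually satisfy the recurrence given by the minimal polynomial of a Pisot number. From this they derived an asymptotic formula for the average number of minimal expansions. We know of no later extension of their regularity theorem, and of no converse.

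The corresponding question for greedy expansions is well understood. There, regularity forces a linear recurrence~\cite{Sha}, and the recurrences that occur have been described by Hollander~\cite{Hol} and by Charlier and Kreczman~\cite{CK}. They need not be of Pisot type. The Pisot condition is known to be tied to another property, the computability of normalisation by a finite automaton~\cite{BF,FSo}.

In the present paper we give a necessary and sufficient condition for the regularity of the minimal weight expansions in a linear recurrent base. The only recurrent sequences left aside are those for which all integers have bounded weight. We find that the exponential part of the sequence must be of Pisot type. A periodic part is sometimes allowed, even though the expansions of zero may then fail to be regular. We also show that, in contrast to the greedy case, the recurrence cannot be deduced from regularity. In the last section we improve the error term in the asymptotic formula of~\cite{GS}.

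Our automata keep track of carries and differences of weights, as in~\cite{FSt,GS}; in group theory this idea is known as falsification by fellow travellers~\cite{NS}. For the converse we combine pumping with Evertse's theorem on sums of $S$-units~\cite{Eve}, which we apply to exponential polynomials in the manner of Laurent~\cite{Lau}.

\section{$U$-expansions and $V$-expansions of minimal weight}

\subsection{Setting}
Throughout, $U=(U_k)_{k\ge0}$ is a strictly increasing sequence of integers with $U_0=1$. Ignoring leading zeros, we identify $z_k\cdots z_0\in\Z^*$ with the polynomial $\sum_jz_jX^j$. More generally, we call every $z\in\Z[X,X^{-1}]$ a \emph{word}. Its \emph{weight} is $\|z\|=\sum_j|z_j|$, and for a sequence $T$ we put $T(z)=\sum_jz_jT_j$. Let
\[
w(n)=\min\{\|z\|:\ z\in\Z[X],\ U(z)=n\},\qquad L_U=\{z\in\Z^*:\ \|z\|=w(U(z))\}.
\]
A language is \emph{regular} if a finite automaton recognises it; it then uses only finitely many digits. We call $y$ a \emph{part} of $z$ if every $y_j$ lies between $0$ and~$z_j$. In this case $\|z\|=\|y\|+\|z-y\|$, so parts of words of minimal weight have minimal weight.

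If $U$ is linear recurrent, its \emph{roots} are the non-zero roots of its minimal polynomial. By Fatou's lemma they are algebraic integers. Our first condition is the following.
\begin{itemize}
\item[(P)] There are $p\ge1$ and a Pisot number $\beta$, with minimal polynomial~$P$, such that $U$ eventually satisfies the recurrence with characteristic polynomial $P(X^p)(X^p-1)$.
\end{itemize}
Under (P) there are unique real sequences $V$ and $W$, indexed by~$\Z$, with
\begin{equation}\label{eq:VW}
U_k=V_k+W_k+\Oh(\tau^k),\qquad V_{k+p}=\beta V_k,\qquad W_{k+p}=W_k,
\end{equation}
for some $\tau<1$. They do not change if $(p,\beta)$ is replaced by $(mp,\beta^m)$. Since $U$ increases, all $V_k$ are positive. Hence greedy expansions have bounded digits, and
\begin{equation}\label{eq:log}
w(n)=\Oh(\log(|n|+2)).
\end{equation}
Let $L_V$ be the set of $y\in\Z[X,X^{-1}]$ such that $\|y\|\le\|z\|$ whenever $V(z)=V(y)$. Our second condition says that these words stay optimal if a small multiple of $W$ is added to the weight.
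\begin{itemize}
\item[(S)] There is a constant $K$ such that $|W(z)-W(y)|\le K\,(\|z\|-\|y\|)$ for all $y\in L_V$ and all words $z$ with $V(z)=V(y)$.
\end{itemize}

\subsection{Regularity of $L_U$}
We can now state our main result. Its proof is completed in Section~\ref{sec:nec}.

\begin{theorem}\label{thm:main}
Let $U$ be a strictly increasing linear recurrent sequence of integers with $U_0=1$ for which $w$ is unbounded; equivalently, no root of unity is a multiple root of~$U$. Then $L_U$ is regular if and only if \textup{(P)} and \textup{(S)} hold. Given the recurrence and the initial values, one can decide whether this is the case.
\end{theorem}

If $W=0$, then (S) is trivial, and \cite[Theorem~2.1]{GS} is the ``if'' part for $p=1$, $W=0$. We obtain in particular the following converse of that theorem.

\begin{corollary}
Let $U$ be linear recurrent, with no root of unity among its roots. Then $L_U$ is regular if and only if $U$ eventually satisfies a recurrence with characteristic polynomial $P(X^p)$, where $P$ is the minimal polynomial of a Pisot number. In particular, if the minimal polynomial of $U$ is that of a Perron number~$\beta$, then $L_U$ is regular if and only if $\beta$ is a Pisot number.
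\end{corollary}

From here to Proposition~\ref{p:S}, we assume that $U$ is linear recurrent and that no root of unity is a multiple root. Then $U_k=E_k+W_k$ for large~$k$, where $W$ is periodic and $E\ne0$ is the exponential polynomial belonging to the roots that are not roots of unity. Both are rational sequences indexed by~$\Z$. We choose $p$ such that this equation holds for $k\ge p$, $W$ has period~$p$, and the $p$-th powers of the roots generate a torsion-free group~$\Lambda$. Every multiple of $p$ has the same properties. If (P) holds, we may therefore use the same $p$ there.

Put $Y=X^p$. For a word $z$, let $[z]$ be the sequence $k\mapsto E(Y^kz)$, $k\in\Z$. Then
\begin{equation}\label{eq:value}
U(z)=[z](0)+W(z)\qquad\text{for }z\in Y\Z[X].
\end{equation}
The sequences $[z]$ form a group~$G$, on which $Y$ acts as the shift. Its real span $G_\R$ has finite dimension, and we fix a norm $|\cdot|$ on it. The eigenvalues of $Y$ on $G_\R$ lie in $\Lambda\setminus\{1\}$. The subgroup $M=\{[z]:z\in\Z[X]\}$ is finitely generated, consists of rational sequences and spans~$G_\R$, so it is a lattice. Let
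\[
w_G(g)=\min\{\|z\|:\ [z]=g\},\qquad e(z)=\|z\|-w_G([z]).
\]
The function $w_G$ is subadditive and invariant under~$Y$. We call $z$ \emph{reduced} if $e(z)=0$. Under (P) we have $[z](k)=\mathrm{Tr}_{\mathbb Q(\beta)/\mathbb Q}(V(z)\beta^k)$. In that case the eigenvalues of $Y$ are the conjugates of~$\beta$, and the reduced words are the elements of~$L_V$.

We cut a word into \emph{blocks} by writing $z=\sum_jY^jz^{(j)}$, with polynomials $z^{(j)}$ of degree less than~$p$. Put $z^{\ge j}=\sum_{i\ge j}Y^iz^{(i)}$ and $z^{<j}=z-z^{\ge j}$. The \emph{carries} of $z$ are
\[
s_j(z)=Y^{-j}[z^{\ge j}]\in M,\qquad\text{so that}\quad s_j(z)=Ys_{j+1}(z)+[z^{(j)}].
\]
The next lemma is a form of a well-known argument, cf.~\cite{Fro,FP}.

\begin{lemma}\label{l:carry}
Assume that $Y$ has no eigenvalue of modulus~$1$. Let $r$ range over words with uniformly bounded digits. If $[r]$ stays in a finite set, then the carries $s_j(r)$, $j\ge0$, stay in a finite set~$\Omega$. If $[r]=0$, then this holds for all $j\in\Z$.
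\end{lemma}

\begin{proof}
The space $G_\R$ is the sum of the contracting and the expanding subspace of~$Y$, and
\[
s_j(r)=\sum_{i\ge j}Y^{i-j}[r^{(i)}]=Y^{-j}[r]-\sum_{i<j}Y^{i-j}[r^{(i)}].
\]
The first expression bounds the contracting component and the second one bounds the expanding component. A bounded subset of $M$ is finite.
\end{proof}

Along a run of more than $\#\Omega$ zero blocks of~$r$, some carry repeats. As no eigenvalue of $Y$ is a root of unity, \emph{the carries vanish along such a run}.

\begin{lemma}\label{l:concat}
Assume \textup{(P)}. If $y$ and $z$ are reduced, then so is $Y^Ny+z$ for all large~$N$.
\end{lemma}

\begin{proof}
Let $x$ be reduced with $[x]=[Y^Ny+z]$. The weight of $r=x-Y^Ny-z$ is bounded independently of~$N$. For large~$N$, the word $r$ thus has a long run of zero blocks between the digits of $z$ and those of $Y^Ny$, and $s_j(r)=0$ for some $j$ in this run. Then $[x^{\ge j}]=[Y^Ny]$ and $[x^{<j}]=[z]$, hence $\|x\|\ge\|y\|+\|z\|$.
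\end{proof}

To bound the digits we use a relation with a dominant coefficient, as in~\cite{FPS}.

\begin{lemma}\label{l:digits}
Assume \textup{(P)}. There is an integer $B$ such that the digits of all reduced words and of all words in $L_U$ are less than $B$ in absolute value. Moreover, $w_G(g)=o(|g|)$ for $g\in M$, $|g|\to\infty$.
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_d$ be the conjugates of~$\beta$. For large $n$ put
\[
B=\sum_i\beta_i^n\sim\beta^n,\qquad b=B+Y^{-n(d-1)}\prod_i(Y^n-\beta_i^n).
\]
Then $[bz]=B[z]$ for all words~$z$, and the exponents occurring in $b$ are $\Oh(\log B)$. The elementary symmetric functions of the $\beta_i^n$ other than the first are $o(\beta^n)$, so $\|b\|\le B/2$. Hence $w_G(Bg)\le\frac B2w_G(g)$, which bounds the digits of reduced words. Writing $m$ in base~$B$, we also get $w_G(mg)=o(m)$ for fixed~$g$. Applied to a basis of~$M$, this gives the last assertion.

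If $X^kb\in Y\Z[X]$, then $BU_k=U(X^kb)+\Oh(B)$ by~\eqref{eq:value}. Otherwise $k=\Oh(\log B)$. In both cases \eqref{eq:log} yields $w(BU_k)\le B/2+\Oh(\log B)$, uniformly in~$k$. For large $n$ this is less than~$B$.
\end{proof}

\begin{lemma}\label{l:S}
Assume \textup{(P)}. Then \textup{(S)} is equivalent to the following condition.
\begin{itemize}
\item[(S$'$)] $W(z-y)$ is bounded on the pairs of reduced words with $w_G([z-y])\le1$.
\end{itemize}
If these conditions hold, then all words $y,z$ satisfy
\begin{equation}\label{eq:lip}
|W(z-y)|+\bigl|\|z\|-\|y\|\bigr|=\Oh\bigl(e(y)+e(z)+w_G([z-y])\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Subadditivity gives $\bigl|\|z\|-\|y\|\bigr|\le e(y)+e(z)+w_G([z-y])$. Assume (S), and let $x,u$ be reduced with $[x]=[z-y]$ and $[u]=[z]$. Then $|W(z-u)|\le Ke(z)$ and $|W(y+x-u)|\le K(e(y)+2\|x\|)$. As $W(x)=\Oh(\|x\|)$, we obtain \eqref{eq:lip}, and hence~(S$'$).

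Now assume (S$'$). Write $z$ as a sum of $n=\|z\|$ signed monomials $m_1,\ldots,m_n$. We define reduced words $u_0=0,u_1,\ldots,u_n$ with $[u_i]=[u_{i-1}+m_i]$. If $u_{i-1}+m_i$ is reduced and has weight $\|u_{i-1}\|+1$, we take it as~$u_i$. Otherwise we choose $u_i$ arbitrarily, and then $\|u_i\|\le\|u_{i-1}\|$. The second case occurs at most $e(z)$ times, so $W(z-u_n)=\Oh(e(z))$ by~(S$'$). It remains to show that $W(y)=W(u_n)$ for every reduced $y$ with $[y]=[z]$. By Lemma~\ref{l:concat}, for each $m$ there is a sum $q$ of $m$ powers of $Y$ such that $qy$ and $qu_n$ are reduced. By (S$'$), $m\,W(y-u_n)$ is bounded in~$m$, so it is zero.
\end{proof}

\begin{prop}\label{p:suff}
If \textup{(P)} and \textup{(S)} hold, then $L_U$ is regular.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:excess}
e(z)=\Oh(1)\qquad\text{for }z\in L_U\cap Y\Z[X].
\end{equation}
Let $y$ be reduced with $[y]=[z]$. By Lemmas~\ref{l:carry} and~\ref{l:digits}, $[y^{<1}]=-Ys_1(y-z)$ lies in a finite set. Since $y^{<1}$ is reduced, its weight is bounded. By \eqref{eq:value} and~(S),
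\[
U(z)-U(y^{\ge1})=[y^{<1}](0)+W(y^{<1})+W(z-y)=\Oh(e(z)+1).
\]
As $z\in L_U$, \eqref{eq:log} gives $e(z)=\|z\|-\|y\|=\Oh(\log(e(z)+2))$, which proves~\eqref{eq:excess}.

Call $z\in\Z[X]$ \emph{critical} if $z\notin L_U$ but all other parts of $z$ are in~$L_U$. Let $z$ be critical, let $y\in L_U$ satisfy $U(y)=U(z)$, and put $r=z-y$. The digits of $y$ and $z$ lie in $\{-B,\ldots,B\}$. Adding a signed monomial changes $e$ by at most~$2$. By \eqref{eq:excess}, $e(y^{\ge j})$ and $e(z^{\ge j})$ are therefore bounded for $j\ge1$.

The contracting component of $g=[r^{\ge1}]\in M$ is bounded, and its expanding component is a multiple of $(\beta^k)_k$. From $U(r)=0$ we get $g(0)=-W(r^{\ge1})+\Oh(1)$. Together with \eqref{eq:lip} this gives
\[
|g|=\Oh\bigl(1+|W(r^{\ge1})|\bigr)=\Oh\bigl(1+w_G(g)\bigr).
\]
Since $w_G(g)=o(|g|)$, the element $g$ lies in a finite set. By Lemma~\ref{l:carry}, so do the carries $s_j(r)$, $j\ge1$. Applying \eqref{eq:lip} to $y^{\ge j}$ and $z^{\ge j}$, and recalling that $W$ has bounded denominators, we see that the triples
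\[
\bigl(s_j(r),\ W(r^{\ge j}),\ \|z^{\ge j}\|-\|y^{\ge j}\|\bigr),\qquad j\ge1,
\]
lie in a finite set $Q$ independent of $y$ and~$z$.

Consider the automaton with states $Q$ and initial state $(0,0,0)$ which reads pairs of blocks, the most significant ones first, according to
\[
(s,c,\delta)\xrightarrow{(a,b)}\bigl(Ys+[a-b],\ c+W(a-b),\ \delta+\|a\|-\|b\|\bigr).
\]
We add one terminal state. It is reached from $(s,c,\delta)$ by $(a,b)$ if $s(1)+c+U(a-b)=0$ and $\delta+\|a\|-\|b\|>0$. Let $H$ be the regular set of first components of accepted pairs. Every accepted pair $(z,y)$ has $U(z)=U(y)$ and $\|z\|>\|y\|$, so $H\cap L_U=\emptyset$. On the other hand, $H$ contains every critical word, preceded by a suitable number of zeros. Thus a word over $\{-B,\ldots,B\}$ lies outside $L_U$ if and only if, after adding leading zeros, it has a part in~$H$ of the same length. This condition defines a regular language.
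\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

\subsection{Relations between distant digits}
In general, digits that are far apart can cancel. For instance, if $U_k=4^k+2^k$ for $k\ge1$, then $U_{2k+1}-4U_{2k}+U_{k+1}-2U_k=0$. We show that regularity excludes this.

A \emph{dilation relation} is a family $(g_a)_{a\ge1}$ in~$G$, with finite non-empty support, such that $\sum_ag_a(ak)=0$ for all $k\in\Z$. Its weight is $\sum_aw_G(g_a)$. Since $\Lambda$ is torsion-free, a non-zero element of $G$ cannot vanish on~$a\Z$. So a dilation relation has at least two non-zero members. Let $\ell\ge2$ be the least weight of a dilation relation, with $\ell=\infty$ if there is none.

Let $\mathbb K$ be the number field generated by the roots of~$U$, and fix an isomorphism $\mathbf e$ from $\Lambda$ to some~$\Z^d$.

\begin{lemma}\label{l:Eve}
Let $\gamma_0,\ldots,\gamma_n\in\Lambda$, and let $c_0,\ldots,c_n$ be non-zero algebraic integers in~$\mathbb K$ whose conjugates have modulus at most $R\ge2$. If $\sum_ic_i\gamma_i=0$ and no proper non-empty subsum vanishes, then $\mathbf e(\gamma_i)-\mathbf e(\gamma_j)=\Oh(\log R)$. The constant depends only on $n$, $\mathbb K$, $\Lambda$ and~$\mathbf e$.
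\end{lemma}

\begin{proof}
Let $\mathcal S$ be a finite set of places, including the infinite ones, such that $\Lambda$ consists of $\mathcal S$-units. Normalise the absolute values so that the product formula holds, and let $H(x)=\prod_v\max_i|x_i|_v$. By \cite[Theorem~1]{Eve}, only finitely many projective points have $\mathcal S$-integral coordinates with $x_0+\cdots+x_n=0$, no vanishing proper subsum, and
\[
\prod_{v\in\mathcal S}\prod_i|x_i|_v\le H(x)^{1/2}.
\]
For $x_i=c_i\gamma_i$ the left side is at most $R^{\Oh(1)}$. Hence $H(x)\le R^{\Oh(1)}$, and $\gamma_i/\gamma_j$ has logarithmic height $\Oh(\log R)$. The logarithmic embedding maps the torsion-free group $\Lambda$ isomorphically onto a discrete group, so the logarithmic height of $\gamma\in\Lambda$ is comparable to the norm of~$\mathbf e(\gamma)$.
\end{proof}

\begin{prop}\label{p:generic}
Let $u_1,\ldots,u_m$ be reduced words with $2\|u_i\|\le\ell$. For every large $N$ there are integers $k_i\in[2iN,(2i+1)N]$ such that $\sum_iY^{k_i}u_i\in L_U$.
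\end{prop}

\begin{proof}
Constants and ``fixed'' sets in this proof depend only on $U$, $p$ and the~$u_i$. Take $k_1,\ldots,k_m$ in the given intervals, and suppose that the sum is not in~$L_U$. Splitting a lighter expansion into monomials, we find $t<\sum_{i\le m}\|u_i\|$, words $u_{m+1},\ldots,u_{m+t}\in\{\pm1,\ldots,\pm X^{p-1}\}$ and integers $k_{m+1},\ldots,k_{m+t}\ge0$ with $\sum_\nu U(Y^{k_\nu}u_\nu)=0$. Write $[u_\nu](k)=\sum_\lambda f_{\nu,\lambda}(k)\lambda^k$, where $\lambda$ runs over the eigenvalues of $Y$ and the $f_{\nu,\lambda}$ are polynomials over~$\mathbb K$. Then
\begin{equation}\label{eq:sum}
c+\sum_{\nu=1}^{m+t}\sum_\lambda f_{\nu,\lambda}(k_\nu)\,\lambda^{k_\nu}=0,
\end{equation}
with $c$ in a fixed finite subset of~$\mathbb Q$. Discard the zero terms and partition the others into minimal vanishing subsums. Join two indices $\nu,\nu'$ if they occur in a common subsum, and let $J_i$ be the connected component of $i\le m$.

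Consider a subsum whose largest exponent $k^*=\max k_\nu$ is large. Attach to each term the vector $k_\nu\mathbf e(\lambda)$, and to $c$ the zero vector. After clearing denominators, Lemma~\ref{l:Eve} shows that the vectors of the subsum have mutual distances $\Oh(\log k^*)$. The $\mathbf e(\lambda)$ are finitely many non-zero integer vectors. Hence $c$ does not occur in the subsum, and the $\mathbf e(\lambda)$ that occur are positive rational multiples of each other. Any two exponents in the subsum thus satisfy $k_{\nu'}=ak_\nu+\Oh(\log k_\nu)$, where $a$ is one of these multipliers. Following paths from~$i$, we obtain
\begin{equation}\label{eq:ab}
k_\nu=a_\nu k_i+b_\nu,\qquad a_\nu\in A,\quad b_\nu=\Oh(\log N)\qquad(\nu\in J_i),
\end{equation}
with $a_i=1$, $b_i=0$ and a fixed finite set $A$ of positive rationals. Let $D$ be a common denominator of~$A$. From now on, let $k_1,\ldots,k_m$ be multiples of~$D$. This leaves $\gg N^m$ choices, and makes the $b_\nu$ integers. By \eqref{eq:ab}, the sets $J_1,\ldots,J_m$ are disjoint for all but $\Oh(N^{m-1}\log N)$ of these choices.

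Two terms of one subsum with indices in $J_i$ satisfy $k_i(a_\nu\mathbf e(\lambda)-a_{\nu'}\mathbf e(\lambda'))=\Oh(\log N)$. For large $N$ this forces $\lambda^{Da_\nu}=(\lambda')^{Da_{\nu'}}$. Therefore $k_i$ is a root of each of the polynomials
\[
F_{i,\mu}(k)=\sum_{\nu\in J_i}\ \sum_{\lambda:\,\lambda^{Da_\nu}=\mu}f_{\nu,\lambda}(a_\nu k+b_\nu)\,\lambda^{b_\nu}\qquad(\mu\in\Lambda).
\]
Their degrees are bounded, and by \eqref{eq:ab} only $(\log N)^{\Oh(1)}$ polynomials can arise in this way. Excluding $N^{m-1}(\log N)^{\Oh(1)}$ further choices, we may assume that all $F_{i,\mu}$ vanish identically.

Some choices remain, and we derive a contradiction for them. Since the $J_i$ are disjoint, there is an $i$ with $\#J_i-1<\|u_i\|$. Let $g_a$ be the sum of the $[Y^{b_\nu}u_\nu]$ with $\nu\in J_i$ and $Da_\nu=a$. Then
\[
\sum_ag_a(ak)=\sum_\mu F_{i,\mu}(Dk)\,\mu^k=0\quad(k\in\Z),\qquad\sum_aw_G(g_a)<2\|u_i\|\le\ell.
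\]
So all $g_a$ are zero. But $g_D=0$ expresses $[u_i]$ by fewer than $\|u_i\|$ signed monomials, which is impossible as $u_i$ is reduced.
\end{proof}

Suppose now that $L_U$ is regular. Replacing $p$ by a multiple, we may assume that $0^p$ and $0^{2p}$ induce the same map on the states of a complete deterministic automaton for~$L_U$. Membership in $L_U$ then does not depend on the lengths of the non-empty runs of zero blocks. We keep this $p$ in the next three propositions.

\begin{prop}\label{p:local}
If $L_U$ is regular, then every reduced word in $Y\Z[X]$ belongs to~$L_U$.
\end{prop}

\begin{proof}
We claim that $\ell=\infty$. Otherwise take a dilation relation $([r_a])_a$ of weight~$\ell$, with reduced words~$r_a$. Choose parts $u_a$ of the $r_a$ of total weight $\lfloor\ell/2\rfloor+1$, at least two of them non-zero. Each $u_a$ is reduced and satisfies $2\|u_a\|\le\ell$. Apply Proposition~\ref{p:generic} to the non-zero~$u_a$, in the order of increasing~$a$, followed by their negatives. Adjusting the runs of zero blocks, we find that
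\[
z=\sum_a(Y^{ak}-Y^{ak'})\,u_a\in L_U
\]
whenever $k$ and $k'/k$ are large. The word $r=\sum_a(Y^{ak}-Y^{ak'})\,r_a$ has $[r](0)=0$ and $W(r)=0$, so $U(z-r)=U(z)$. But
\[
\|z-r\|\le2(\ell-\lfloor\ell/2\rfloor-1)<2(\lfloor\ell/2\rfloor+1)=\|z\|,
\]
a contradiction. Thus $\ell=\infty$, and Proposition~\ref{p:generic} applies to any single reduced word $u\in Y\Z[X]$. It gives $Y^ku\in L_U$ for some $k>0$. Since $u$ ends with a zero block, $u\in L_U$.
\end{proof}

\subsection{The Pisot condition and the periodic part}

\begin{prop}\label{p:P}
If $L_U$ is regular, then \textup{(P)} holds.
\end{prop}

\begin{proof}
By Proposition~\ref{p:local}, reduced words have bounded digits. Suppose that $Y$ has an eigenvalue $\lambda$ of modulus~$1$, and let $\chi:G_\R\to\mathbb C$ be a non-zero linear map with $\chi(Yg)=\lambda\chi(g)$. The sequence $|\chi([X^k])|$ is periodic and not identically zero. If it is maximal at~$k$, then $nX^k$ is reduced for all~$n$, a contradiction. So Lemma~\ref{l:carry} applies.

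As $\det Y$ is a non-zero integer, the expanding subspace $G^+$ is not trivial. Let $\pi$ be the projection onto it along the contracting subspace. Let $\rho$ be the spectral radius of $Y$ and $\Delta=|\det(Y|_{G^+})|$. We show that $\Delta\le\rho$.

Take a ball $\mathcal B\subset G^+$ containing the projection of a fundamental parallelepiped of~$M$. There is a finite set $\mathcal D\subset M$ with $Y\mathcal B\subseteq\mathcal B+\pi\mathcal D$. By induction,
\[
Y^n\mathcal B\subseteq\mathcal B+\pi(\mathcal D+Y\mathcal D+\cdots+Y^{n-1}\mathcal D).
\]
Comparing volumes, we see that $Y\mathcal D+\cdots+Y^n\mathcal D$ has at least $\Delta^n$ elements. For these elements, $g(0)$ has bounded denominator and modulus at most $n^{\Oh(1)}\rho^n$. Taking differences within a largest fibre of $g\mapsto g(0)$, we obtain at least $(\Delta/\rho)^nn^{-\Oh(1)}$ elements $g=[u]$ with $g(0)=0$. Here the words $u$ have uniformly bounded digits, and $u^{<1}=u^{\ge n'}=0$ for some $n'=n+\Oh(1)$.

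For such a $g$, let $y$ be reduced with $[y]=g$. Then
\[
[y^{\ge1}]=g+Ys_1(y-u),\qquad[y^{\ge n'}]=Y^{n'}s_{n'}(y-u),
\]
and both carries lie in a fixed finite set. By \eqref{eq:value}, $U(y^{\ge1})=\Oh(1+\|y^{\ge1}\|)$. Now $w(m)\le|m|/U_k+U_k$ for every~$k$, so $w(m)=o(|m|)$. Since $y^{\ge1}\in L_U$ by Proposition~\ref{p:local}, the weight of $y^{\ge1}$ is bounded. The element $g$ is determined by the two carries and by $y^{\ge1}-y^{\ge n'}$, a word of bounded weight on $\Oh(n)$ positions. This leaves $n^{\Oh(1)}$ possibilities, hence $\Delta\le\rho$.

The characteristic polynomial $P$ of $Y$ on $M$ therefore has exactly one root $\beta$ outside the unit circle, counted with multiplicity. Its other roots are non-zero and lie inside. So $P$ is irreducible and $\beta$ is real. Moreover $\beta>0$, because $U$ is positive. Thus $\beta$ is a Pisot number, and $P(X^p)$ annihilates~$E$.
\end{proof}

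\begin{prop}\label{p:S}
If $L_U$ is regular, then \textup{(S)} holds.
\end{prop}

\begin{proof}
We verify (S$'$). Let $y,z$ be reduced with $[z-y]=[x]$, $\|x\|\le1$. Lemma~\ref{l:carry}, applied to $z-y-x$, provides words $t_j$ with $[t_j]=[y^{\ge j}-z^{\ge j}]$ and $\|t_j\|\le C$, where $C$ does not depend on $y,z,j$. Since $z^{\ge j}$ is reduced, $\|z^{\ge j}\|\le\|y^{\ge j}\|+C$. The words $h_j=z^{\ge j}+t_j+y^{<j}$ thus satisfy $[h_j]=[y]$ and $\|h_j\|\le\|y\|+2C$. For large~$N$, \eqref{eq:value} gives
\[
U(Y^Nh_j)=U(Y^Ny)+W\bigl((z-y)^{\ge j}\bigr)+\Oh(1).
\]
As $j$ decreases, the middle term moves from $0$ to $W(z-y)$ in bounded steps. So there is a constant~$C'$, independent of $y$ and~$z$, such that for large $N$
\begin{equation}\label{eq:absorb}
w\bigl(U(Y^Ny)+n\bigr)\le\|y\|+C'\qquad\text{whenever }0\le n\le W(z-y).
\end{equation}
By Lemma~\ref{l:concat} we can fix a reduced $u\in Y\Z[X]$ with $\|u\|>C'$. Changing its sign if necessary, we have $U(u)\ge0$. For large~$N$, the word $Y^Ny+u$ is reduced, so it lies in~$L_U$, and its weight exceeds $\|y\|+C'$. By \eqref{eq:absorb}, $W(z-y)<U(u)$. Exchanging $y$ and $z$ gives $|W(z-y)|<U(u)$.
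\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that the two forms of the hypothesis agree. Suppose that a root of unity is a multiple root. For suitable~$p$, the part of $U$ belonging to the roots of unity is a non-constant polynomial on some residue class $h$ modulo~$p$. Multiply $X^h$ by an integer polynomial in $X^p$ that annihilates the other part and does not vanish at~$1$, and by a suitable power of $X^p-1$. This gives a word $z$ with $U(X^{pk}z)=ak+b$ for large~$k$, where $a\ne0$. Hence $w$ is bounded. If there is no such multiple root, choose $h$ with $[X^h]\ne0$. Proposition~\ref{p:generic} with $u_1=\cdots=u_m=X^h$ shows that $w$ takes the value~$m$, for every~$m$.

The characterisation now follows from Propositions~\ref{p:suff}, \ref{p:P} and~\ref{p:S}.

Condition (P) holds if and only if all roots are simple, those of modulus $1$ are roots of unity, and the quotient of any two roots outside the unit circle is a root of unity. Indeed, the latter roots then have a common power $\beta>1$. The same power of a root inside the circle has a conjugate outside the circle, which must be~$\beta$. So (P) is decidable.

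Assume (P). The bounds in Lemma~\ref{l:carry} and the digit bound for reduced words are effective. Let $z$ be non-reduced with all its other parts reduced, and let $y$ be reduced with $[y]=[z]$. The carries of $z-y$ lie in a computable finite set~$\Omega$, and $\bigl|\|z^{\ge j}\|-\|y^{\ge j}\|\bigr|\le2+\max_\Omega w_G$. We can bound this maximum by writing the elements of $\Omega$ as words. The construction of Proposition~\ref{p:suff}, with states $(s,\delta)$, terminal states $(0,\delta)$ for $\delta>0$, and zero blocks added at both ends, thus yields an automaton for the reduced words, as in \cite[Theorem~3.10]{FSt}. Using the carries once more, we construct an automaton that reads, block by block, the triples $(x,y,z)$ with $y,z$ reduced, $\|x\|\le1$ and $[z-y-x]=0$. Remove the states that lie on no successful path. Since $W(z-y)$ is a sum over the transitions, (S$'$) holds if and only if this sum vanishes on each simple cycle. This is a finite check.
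\end{proof}

\section{Particular base sequences}

\subsection{Periodic perturbations}
Condition (S) is restrictive, but does not force $W=0$.

\begin{prop}\label{p:ex}
Let $U$ satisfy \textup{(P)} with $V_k=c\,b^k$ and $W\ne0$. If $b$ is an integer, then $L_U$ is regular if and only if $b$ is even and $W_k=(-1)^kW_0$. If $b$ is the golden ratio, then $L_U$ is not regular.
\end{prop}

\begin{proof}
Here $L_V$ is invariant under multiplication by $X^{\pm1}$. So (S) implies that $z-y$ annihilates $W$ whenever $y,z\in L_V$ have the same value at $X=b$. Factors of $z-y$ without roots of modulus $1$ act injectively on periodic sequences and can be dropped.

For the golden ratio, the words $2$, $X+X^{-2}$ and $X^2-X^{-1}$ have the same value, which is not a power of~$b$, so they lie in~$L_V$. Up to powers of~$X$, their differences include $(X^2-X-1)(X\pm1)$. Hence (S) would give $W=0$.

Let $b$ be an integer and $t=\lceil b/2\rceil$. If $|z_k|>t$, then subtracting $\pm X^k(b-X)$ from $z$ lowers the weight. So the digits of words in $L_V$ are bounded by $t<b$, and such a word is a polynomial if its value is an integer. Looking at the last digit modulo~$b$, we see that the value $t$ needs weight~$t$. For even~$b$, the value $t+1$ needs weight at least~$t$, and hence $tb+t$ needs weight~$2t$. If $b$ is odd, then $t$ and $X-(t-1)$ therefore lie in~$L_V$. They differ by $X-b$, so (S) would give $W=0$. If $b$ is even, then $tX+t$ and $X^2-(t-1)X-t$ lie in~$L_V$. They differ by $(X-b)(X+1)$, so (S) gives $W_{k+1}=-W_k$.

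Conversely, let $b=2t$ and $W_k=(-1)^kW_0$. Let $y\in L_V$ and $z=y+(b-X)x$ for a word~$x$. Then $W(z-y)=W_0(b+1)\,x(-1)$, and it suffices to prove $|x(-1)|\le\|z\|-\|y\|$. The reduction step above lowers the right side by at least $1$ and changes the left side by at most~$1$. So we may assume $|z_k|\le t$ for all~$k$. Then $|bx_k-x_{k-1}|\le b$, which gives by induction $|x_k|\le1$ and $x_kx_{k-1}\ne-1$. Thus $x$ consists of runs of $1$'s and runs of $-1$'s, separated by zeros. Different runs change disjoint sets of digits of~$y$. The change of weight caused by one run is non-negative, since $y\in L_V$, and has the parity of its length, since $b+1$ is odd. A run of even length contributes $0$ to $x(-1)$, and a run of odd length contributes~$\pm1$. The inequality follows.
\end{proof}

In particular, $L_U$ is not regular for $U=(1,3,7,15,\ldots)$, but it is regular for the Jacobsthal numbers $U_k=(2^{k+2}-(-1)^k)/3$. For the latter, the word $(1\bar2)^m(\bar12)^n$, where $\bar a=-a$, has value $m-n$. So the expansions of zero do not form a regular language, unlike in \cite[Proposition~2.4]{GS}.

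\subsection{The hypotheses of the main theorem}
If $w$ is bounded, then both outcomes occur. For $U_k=k+1$, the set $L_U$ consists of the words of weight at most~$1$. For $U_k=2^k+k$, the word $1\bar20^k$ has value $1-k$, so it lies outside $L_U$ exactly when $w(k-1)\le2$. These $k$ form an infinite set of density zero, hence $L_U$ is not regular. In general, bounded weight leads to questions of Waring type, and we do not classify these sequences.

The assumption of a linear recurrence cannot be removed from Theorem~\ref{thm:main}.

\begin{theorem}
For $\eta\in\{0,1\}^{\mathbb N}$, define $U=U^\eta$ by $U_0=1$ and
\[
U_{3i+1}=11\,U_{3i},\qquad U_{3i+2}=(10+\eta_i)\,U_{3i+1}+U_{3i},\qquad U_{3i+3}=10\,U_{3i+2}+U_{3i+1}.
\]
All these sequences have the same language~$L_U$. It is regular and contains words of arbitrarily large weight. All but countably many of the sequences satisfy no linear recurrence.
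\end{theorem}

\begin{proof}
For $\eta=0$ we have $U_{k+3}=1121\,U_k$, so Theorem~\ref{thm:main} applies with $W=0$. Only countably many integer sequences are linear recurrent. It remains to show that $L_{U^\eta}=L_{U^0}$.

Write the definition as $U_{k+1}=a_kU_k+c_kU_{k-1}$, where $c_k=0$ if $3\mid k$ and $c_k=1$ otherwise. The words $r_k=a_kX^k+c_kX^{k-1}-X^{k+1}$ form a basis of the expansions of zero. They have weight $12$ or~$13$, and always $12$ if $\eta=0$. If $|z_k|\ge7$, then subtracting $\pm r_k$ lowers the weight of~$z$. So we need only consider words with digits in $\{-6,\ldots,6\}$.

Let $y,z$ be two such words with $z-y=\sum_kx_kr_k$, that is,
\[
z_k-y_k=a_kx_k+c_{k+1}x_{k+1}-x_{k-1},\qquad x_{-1}=0.
\]
Since $a_k\ge10$, we get $8\max_k|x_k|\le12$, so $|x_k|\le1$. For $k$ in $J=\{k:x_k\ne0\}$ we then have $x_k(z_k-y_k)\ge8$, hence
\begin{equation}\label{eq:signs}
x_kz_k\ge2,\qquad x_ky_k\le-2\qquad(k\in J).
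\end{equation}

Let $z\notin L_{U^\eta}$, and let $y\in L_{U^\eta}$ have the same value. Use the same coefficients $x_k$ with the relations of~$U^0$. This replaces some digits $y_k$ by $y_k+x_k$, which by \eqref{eq:signs} does not increase the weight. So $z\notin L_{U^0}$.

Now let $z\notin L_{U^0}$, and define $y$, $x$ and $J$ with respect to~$U^0$. For $I\subseteq J$, put $\xi_k=x_k$ if $k\in I$ and $\xi_k=0$ otherwise. The word $y^I=z-\sum_k\xi_kr_k$ has digits
\[
y^I_k=z_k-a_k\xi_k+\xi_{k-1}-c_{k+1}\xi_{k+1}.
\]
For $k\in J\setminus I$ we have $x_ky_k^I\ge0$ by~\eqref{eq:signs}. For $k\in I$ we have $x_ky_k^I\le6-10+2<0$. Thus $|y_k^I|=(x_k-2\xi_k)\,y_k^I$ for all $k\in J$. In the sum of these expressions, the only terms involving two variables are $2(c_{k+1}-1)\,\xi_k\xi_{k+1}$. For $k\notin J$, the digit $y_k^I$ depends only on $\xi_{k-1}$ and $c_{k+1}\xi_{k+1}$. Consequently, $\|y^I\|-\|z\|$ is additive over the components of the graph on $J$ with the edges
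\[
\{k,k+1\}\ \text{ if }3\mid k+1,\qquad\{k,k+2\}\ \text{ if }k+1\notin J\text{ and }3\nmid k+2.
\]
Every vertex has at most one smaller and at most one larger neighbour, and a vertex $k\equiv1\pmod3$ has no larger neighbour. So each component contains at most one $k\equiv1\pmod3$.

Since $\|y^J\|<\|z\|$, some component $I$ has $\|y^I\|<\|z\|$. All $r_k$ have even weight, so $\|y^I\|\le\|z\|-2$. Passing to the relations of $U^\eta$ changes at most one digit of~$y^I$, and by at most~$1$. The resulting word is still lighter than~$z$, so $z\notin L_{U^\eta}$.
\end{proof}

\section{Average number of representations}

In this section $U$ satisfies (P) with $W=0$, and $0\in\Sigma\subseteq\Z$. Let $f(n)$ be the number of words in $L_U\cap\Sigma^*$ with value~$n$, counted up to leading zeros. This number is at most polynomial in~$|n|$, by the following version of \cite[Lemma~2.8]{GS}.

\begin{lemma}\label{l:length}
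If $z\in L_U$ is non-zero and has degree~$k$, then $|U(z)|\gg U_k$.
\end{lemma}

\begin{proof}
We may assume $U(z)>0$. Let $y$ be the greedy expansion of $U(z)$ and $r=z-y$. Then $[r^{\ge1}](0)=\Oh(1)$, so as in Proposition~\ref{p:suff} the carries $s_j(r)$, $j\ge1$, lie in a finite set. If $y^{\ge j}=0$, then $[z^{\ge j}]=Y^js_j(r)$, and $\|z^{\ge j}\|=\Oh(1)$ by~\eqref{eq:excess}. If $z$ were much longer than~$y$, it would thus have a long run of zero blocks between its leading digit and that of~$y$. The carries vanish there, so $z$ would have a non-zero part of value~$0$. This is impossible.
\end{proof}

From now on, $(p,\beta)$ is any pair for which (P) holds. Take a trim deterministic automaton that reads the words of $L_U\cap(\Sigma^p)^*$ block by block. Let $A$ be its adjacency matrix, and let $m_\lambda$ be the multiplicity of the eigenvalue $\lambda$ of~$A$. The next theorem is modelled on the results of Dumas~\cite{Dum} and of Heuberger and Krenn~\cite{HK} for integer bases.

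\begin{theorem}\label{thm:av}
Let $\kappa\ge0$ be such that $f(n)=\Oh(|n|^\kappa)$ for $n\ne0$. There are continuous functions $\Phi_{\lambda,j}$ of period $1$ such that, for every $\varepsilon>0$,
\[
\sum_{|n|<N}f(n)=\sum_{|\lambda|>\beta^\kappa}\ \sum_{0\le j<m_\lambda}N^{\log_\beta\lambda}(\log N)^j\,\Phi_{\lambda,j}(\log_\beta N)+\Oh(N^{\kappa+\varepsilon}).
\]
\end{theorem}

\begin{proof}
Let $F(x)$ count the $z\in L_U\cap\Sigma^*$ with $|V(z)|<x$, up to leading zeros. By \eqref{eq:VW}, $V(z)=U(z)+\Oh(1)$. So the sum equals $F(N)+\Oh(N^\kappa)$, and
\begin{equation}\label{eq:step}
F(x+1)-F(x)=\Oh((1+x)^\kappa)\qquad(x\ge0).
\end{equation}
By Lemma~\ref{l:length} there is $\xi_0>0$ such that, for large~$n$, all words counted by $F(\xi_0\beta^n)$ can be written with exactly $n$ blocks. The following estimates are uniform for $\xi\in[\xi_0\beta^{-2},\xi_0]$.

Let $C=\max_a|V(a)|/(\beta-1)$, where $a$ runs over the labels of transitions. For the label $u$ of a path of length $i$ from the initial state, put $d(u)=|V(u)|-\xi\beta^i$. Call $u$ \emph{inner} if $d(u)<-C$, \emph{outer} if $d(u)>C$, and \emph{undecided} otherwise. Since $|d(ua)-\beta d(u)|\le(\beta-1)C$, extensions of inner labels are inner and extensions of outer labels are outer. Each label can be completed to an accepted word by a suffix depending only on its end state. By \eqref{eq:step}, there are thus $\Oh(\beta^{i\kappa})$ undecided labels of length~$i$.

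Let the row vector $\mathbf v_i$ count, by end state, the inner labels of length $i$ whose proper prefixes are undecided. Let $\mathbf w$ be the indicator vector of the terminal states. Then $\mathbf v_i=\Oh(\beta^{i\kappa})$ and
\[
F(\xi\beta^n)=\sum_{i=0}^n\mathbf v_iA^{n-i}\mathbf w+\Oh(\beta^{n\kappa}).
\]
Decompose $\mathbf w$ along the generalised eigenspaces of~$A$. The eigenvalues with $|\lambda|\le\beta^\kappa$ contribute $\Oh(\beta^{n(\kappa+\varepsilon)})$. On the other generalised eigenspaces $A$ is invertible, and extending the sum to all $i\ge0$ causes an error $\Oh(\beta^{n\kappa})$. Hence
\begin{equation}\label{eq:exp}
F(\xi\beta^n)=\sum_{|\lambda|>\beta^\kappa}\ \sum_{j<m_\lambda}c_{\lambda,j}(\xi)\,n^j\lambda^n+\Oh(\beta^{n(\kappa+\varepsilon)}).
\end{equation}
We may assume that $\beta^{\kappa+\varepsilon}<|\lambda|$ for these~$\lambda$. If $|\xi-\xi'|\le\beta^{-n}$, then \eqref{eq:step} gives $F(\xi\beta^{n+i})-F(\xi'\beta^{n+i})=\Oh(\beta^{n\kappa})$ for $0\le i<\sum_\lambda m_\lambda$. Inserting \eqref{eq:exp} and solving the resulting confluent Vandermonde system, we get
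\[
c_{\lambda,j}(\xi)-c_{\lambda,j}(\xi')=\Oh\bigl(n^{m_\lambda}\beta^{n(\kappa+\varepsilon)}|\lambda|^{-n}\bigr).
\]
So the coefficients are continuous, and the same argument shows that they are unique. Substituting $n=\log_\beta N-\log_\beta\xi$ in \eqref{eq:exp} gives an expansion of the stated form, whose coefficients are continuous functions of $\log_\beta\xi$ on an interval of length~$2$. By uniqueness they agree at $\xi$ and~$\beta\xi$, so they extend to continuous periodic functions.
\end{proof}

In the situation of \cite[Theorem~3.11]{GS} we have $p=1$ and $\{0,1\}\subseteq\Sigma$. The matrix of the minimal automaton has a simple dominant eigenvalue~$\alpha$, and one may take $\kappa=\log_\beta\gamma$ for some $\gamma<\alpha$ \cite[Lemma~3.1 and Corollary~3.5]{GS}. Let $\alpha_2$ be an eigenvalue of second largest modulus, and put $\sigma_1=\log_\beta(\alpha/\gamma)$, $\sigma_2=\log_\beta(\alpha/|\alpha_2|)$. Keeping only the leading term in Theorem~\ref{thm:av}, we obtain
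\[
\sum_{|n|<N}f(n)=N^{\log_\beta\alpha}\Bigl(\Phi_{\alpha,0}(\log_\beta N)+\Oh\bigl(N^{-\min(\sigma_1,\sigma_2)+\varepsilon}\bigr)\Bigr).
\]
In~\cite{GS} this formula is proved with the smaller number $(\frac32+\frac1{\sigma_1}+\frac1{\sigma_2})^{-1}$ in place of $\min(\sigma_1,\sigma_2)$.

\end{document}
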